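\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Non-concentration of normal velocity]{A commutator proof of non-concentration for the quantisation of normal velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tacy \cite{T} showed that if $u$ is a semiclassically localised $O_{L^{2}}(h)$ quasimode of an operator with smooth real symbol, and $\nu(x,hD)$ quantises the velocity normal to a hypersurface $H$, then $\norm{\nu(x,hD)u}_{L^{2}(H)}\lesssim\norm{u}_{L^{2}(M)}$. We give a short proof of this theorem in full generality. It uses commutators of bounded self-adjoint operators, the trapezoid rule and one differential inequality. No Fourier integral operators or small scale symbol calculus are needed.
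\end{abstract}
\maketitle

Let $u$ solve $-h^{2}\Delta_{g}u=u$ on a compact Riemannian manifold $(M,g)$ and let $H$ be a hypersurface with unit normal $\nu$. The restriction of $u$ to $H$ can have norm as large as $h^{-1/4}\norm{u}_{L^{2}(M)}$, see Burq-G\'erard-Tzvetkov \cite{BGT}. The Neumann data, in contrast, obey
\begin{equation}\label{neumann}
\norm{h\partial_{\nu}u}_{L^{2}(H)}\lesssim\norm{u}_{L^{2}(M)}.
\end{equation}
For Dirichlet eigenfunctions and $H=\partial M$ this goes back to Rellich \cite{R40}, see also Hassell-Tao \cite{HTao}. For interior hypersurfaces it follows from work of Tataru \cite{tataru}, and Christianson-Hassell-Toth \cite{CHT} proved it for semiclassical Schr\"odinger operators.

Tacy \cite{T} found the form that \eqref{neumann} takes for an arbitrary real symbol $p(x,\xi)$. The Hamiltonian flow of $p$ has velocity $\dot{x}=\nabla_{\xi}p$, and the normal derivative should be replaced by the quantisation $\nu(x,hD)$ of the normal velocity
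$$\nu(x,\xi)=\nu(x)\cdot\nabla_{\xi}p(x,\xi).$$
Here $\nu(x)$ is extended smoothly off $H$ in any way. As usual, families $u=u(h)$ are normalised in $L^{2}(M)$, and $H$ is compact, possibly with boundary.

\begin{defin}\label{def:quasi}
A family $u$ is semiclassically localised if $u-\chi_{0}(x,hD)u$ is $O(h^{\infty})$, together with all its derivatives, for some $\chi_{0}\in C_{c}^{\infty}(T^{\star}M)$. It is an $O_{L^{2}}(h)$ quasimode of $p(x,hD)$ if $\norm{p(x,hD)u}_{L^{2}(M)}\lesssim h\norm{u}_{L^{2}(M)}$.
\end{defin}

Our purpose is to give a simpler proof of the main theorem of \cite{T}.

\begin{thm}[Tacy]\label{mainthm}
Let $H$ be a smooth embedded interior hypersurface in a smooth compact Riemannian manifold $(M,g)$, and let $p(x,hD)$ be a semiclassical pseudodifferential operator whose symbol is smooth and real. Every semiclassically localised $O_{L^{2}}(h)$ quasimode $u$ of $p(x,hD)$ satisfies
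$$\norm{\nu(x,hD)u}_{L^{2}(H)}\lesssim\norm{u}_{L^{2}(M)}.$$
\end{thm}

The proof in \cite{T} constructs a Fourier integral operator intertwining $p(x,hD)$ with a normal derivative, and bounds its composition with a regularised square root of $\nu(x,hD)$. These square roots are inverted and commuted through cut offs at the limit allowed by the uncertainty principle, and the region $|\nu|\leq h^{1/3}$ has a separate argument. We know of no other proof for general $p$. Related later work includes the weighted restriction bounds of Galkowski \cite{G}, which build on \cite{T}, and a direct argument of Wu \cite{Wu} for Laplace eigenfunctions along geodesics of a surface.

The following picture motivates our proof. Let $w$ be the part of $u$ with normal velocity about $\lambda$. A trajectory with this velocity crosses a slab of width $\delta$ around $H$ in time $\delta/\lambda$. If it does so $N$ times, we expect $w$ to have mass $N\delta/\lambda$ in the slab. We prove a bound of this kind for $\delta\sim h\lambda^{-1/2}$, with $h^{-1}\norm{w}\norm{p(x,hD)w}$ in the role of $N$. This slab is so thin that the crude Sobolev inequality is enough to pass to $H$, where $\lambda w$ then has squared norm $O(\lambda^{1/2}N)$. A level set estimate of Tacy gives $N\lesssim\lambda^{-1/2}$, which just fails to sum over dyadic $\lambda$. Applying the same estimate also to the normal acceleration provides the missing gain.

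\begin{remark}
Three ideas are taken from \cite{T}: the decomposition by size of normal velocity, the level set estimate (reproved in Proposition \ref{prop:level}), and the cancellation of the second order term when a Weyl operator is commuted with a function of the normal variable. Commuting with a bounded increasing function is the method of Putnam \cite{P}, Kato \cite{K} and Lavine \cite{L}. What we add is the weighted remainder in Lemma \ref{lem:trap}, its absorption in Proposition \ref{prop:slab}, and the splitting in Corollary \ref{cor:split}. We do not recover the finer bounds stated in \cite{T} for individual dyadic pieces, and Theorem \ref{mainthm} does not require them.
\end{remark}

Section \ref{sec:levelsets} contains the level set estimates. In Section \ref{sec:hypersurface} we bound the mass in a thin slab and deduce Theorem \ref{mainthm}.

\section{Spectral cut offs near level sets}\label{sec:levelsets}

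Until the last step we work on $\R^{n}$, and unmarked norms are those of $L^{2}(\R^{n})$ or of operators on it. By an \emph{observable} we mean the Weyl quantisation $q^{w}=q^{w}(x,hD)$ of a real symbol which is bounded, together with each of its derivatives, uniformly in $0<h<1$. We use two standard facts \cite[Chapter 4]{Z}: observables are self-adjoint and uniformly bounded on $L^{2}$, and $\frac{i}{h}[A,B]$ is an observable whenever $A$ and $B$ are.

Fix a real $p\in C_{c}^{\infty}(\R^{2n})$ and put
$$P=p^{w},\qquad \dot{Q}=\frac{i}{h}[P,Q],\qquad V=\frac{i}{h}[P,x_{1}]=(\partial_{\xi_{1}}p)^{w}.$$
The observables $V$ and $\dot{V}$ are the velocity and acceleration normal to $\{x_{1}=0\}$. We also fix a family $u$ with
\begin{equation}\label{quasi}
\norm{u}\lesssim 1,\qquad\norm{Pu}\lesssim h.
\end{equation}

All our small scale cut offs are functions of observables, defined by the spectral theorem. Cut off functions are real valued. Implicit constants do not depend on $h$ or on the scales $\lambda,\mu,\delta$, and they are uniform when the cut off functions range over a bounded subset of $C_{c}^{\infty}(\R)$. We fix an even $\psi\in C_{c}^{\infty}((-2,2))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-1,1]$.

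We first recall the usual commutator expansion.

\begin{lem}\label{lem:comm}
Let $A,Q$ be observables, let $F',G'\in C_{c}^{\infty}(\R)$ and let $\lambda,\mu>0$. Then, in operator norm,
\begin{gather}
[A,F(Q/\lambda)]=O\Big(\frac{h}{\lambda}\Big),\qquad[G(A/\mu),F(Q/\lambda)]=O\Big(\frac{h}{\lambda\mu}\Big),\label{comm1}\\
\frac{i\lambda}{h}[P,F(Q/\lambda)]=\dot{Q}F'(Q/\lambda)+O\Big(\frac{h}{\lambda}\Big).\label{comm2}
\end{gather}
\end{lem}

\begin{proof}
Write $F'(r)=\int g(t)e^{itr}dt$ with $g$ Schwartz, so that $F(r)=F(0)+\int g(t)\frac{e^{itr}-1}{it}dt$. For $Y=Q/\lambda$ and any bounded $B$, Duhamel's formula gives
$$[B,F(Y)]=\int_{\R}\int_{0}^{1}g(t)\,e^{istY}[B,Y]e^{i(1-s)tY}\,ds\,dt.$$
Hence $\norm{[B,F(Y)]}\lesssim\norm{[B,Y]}$. Using this once gives the first bound in \eqref{comm1}, and using it twice gives the second. Now take $B=P$ and move $e^{istY}$ to the right of $[P,Y]$. The integral becomes $[P,Y]F'(Y)$, with an error of norm $\lesssim\norm{[[P,Y],Y]}\lesssim h^{2}/\lambda^{2}$. This is \eqref{comm2}.
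\end{proof}

The next result and its proof are an operator version of the level set estimates in \cite[Section 1]{T}.

\begin{prop}\label{prop:level}
Let $Q$ be an observable, $\chi\in C_{c}^{\infty}(\R)$ and $h^{1/2}\leq\lambda\leq1$. If $\norm{w}\lesssim1$ then
\begin{align}
\norm{\dot{Q}\chi(Q/\lambda)w}^{2}&\lesssim\frac{\lambda}{h}\Big(\norm{P\dot{Q}w}+\norm{Pw}\norm{\dot{Q}w}\Big)+\frac{h}{\lambda},\label{level}\\
\norm{P\chi(Q/\lambda)w}&\lesssim\norm{Pw}+\frac{h}{\lambda}\norm{\dot{Q}\chi'(Q/\lambda)w}+h.\label{error}
\end{align}
In particular
\begin{equation}\label{levelu}
\norm{\dot{Q}\chi(Q/\lambda)u}\lesssim\lambda^{1/2},\qquad\norm{P\chi(Q/\lambda)u}\lesssim h\lambda^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $F(r)=\int_{-\infty}^{r}\chi^{2}$, which is bounded. By \eqref{comm1} and then \eqref{comm2},
\begin{align*}
\norm{\dot{Q}\chi(Q/\lambda)w}^{2}&=\langle\dot{Q}F'(Q/\lambda)w,\dot{Q}w\rangle+O(h/\lambda)\\
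&=\frac{i\lambda}{h}\Big(\langle F(Q/\lambda)w,P\dot{Q}w\rangle-\langle F(Q/\lambda)Pw,\dot{Q}w\rangle\Big)+O(h/\lambda).
\end{align*}
This proves \eqref{level}. Estimate \eqref{error} follows from \eqref{comm2} with $F=\chi$, since $h^{2}/\lambda^{2}\leq h$. Finally $P\dot{Q}u=\dot{Q}Pu+[P,\dot{Q}]u$ has norm $O(h)$, and $h/\lambda\leq\lambda$. So \eqref{level} gives the first bound in \eqref{levelu}. Inserting that bound, for $\chi'$, into \eqref{error} gives the second.
\end{proof}

For $w=\chi(V/\lambda)u$ we therefore have $\norm{w}\norm{Pw}\lesssim h\lambda^{-1/2}$. We improve this by splitting $u$ in two. Where the acceleration is small $w$ is a better quasimode, and where it is large $w$ has little mass.

\begin{cor}\label{cor:split}
For each $\lambda\in[h^{1/2},1]$ there is a decomposition $u=u_{1}+u_{2}$ such that, for every $\chi\in C_{c}^{\infty}(\R)$, the functions $w_{j}=\chi(V/\lambda)u_{j}$ satisfy
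$$\norm{w_{j}}\norm{Pw_{j}}\lesssim h\lambda^{-1/2}\epsilon_{\lambda},\qquad\text{where }\epsilon_{\lambda}=\lambda^{1/10}+\frac{h^{1/2}}{\lambda}.$$
\end{cor}

\begin{proof}
Set $\mu=\lambda^{2/5}\in[h^{1/2},1]$, $u_{1}=\psi(\dot{V}/\mu)u$ and $u_{2}=u-u_{1}$. Then $\norm{\dot{V}u_{1}}\lesssim\mu$. Applying \eqref{levelu} to $Q=\dot{V}$ at scale $\mu$, with the cut offs $\psi(r)$ and $r\psi(r)$, gives
$$\norm{Pu_{1}}\lesssim h\mu^{-1/2},\qquad\norm{P\dot{V}u_{1}}\lesssim h\mu^{1/2}.$$
So \eqref{level} with $Q=V$ yields $\norm{\dot{V}\chi'(V/\lambda)u_{1}}^{2}\lesssim\lambda\mu^{1/2}+h/\lambda$, and \eqref{error} yields
$$\norm{Pw_{1}}\lesssim h\lambda^{-1/2}\Big((\lambda/\mu)^{1/2}+\mu^{1/4}+\frac{h^{1/2}}{\lambda}\Big)\lesssim h\lambda^{-1/2}\epsilon_{\lambda}.$$
As $\norm{w_{1}}\lesssim1$, this settles $j=1$.

Since $w_{2}=\chi(V/\lambda)u-w_{1}$ and $\epsilon_{\lambda}\leq2$, the last bound and \eqref{levelu} give $\norm{Pw_{2}}\lesssim h\lambda^{-1/2}$. To estimate $\norm{w_{2}}$ we interchange the two cut offs by \eqref{comm1}, and then use $|1-\psi(r)|\leq|r|$ and \eqref{levelu}:
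\[
\norm{w_{2}}\lesssim\frac{1}{\mu}\norm{\dot{V}\chi(V/\lambda)u}+\frac{h}{\lambda\mu}\lesssim\frac{\lambda^{1/2}}{\mu}=\lambda^{1/10}.\qedhere
\]
\end{proof}

\section{Concentration bounds at the hypersurface}\label{sec:hypersurface}

Write $x=(x_{1},x')$ and $\langle r\rangle=(1+r^{2})^{1/2}$. We measure mass within distance $\delta$ of $\{x_{1}=0\}$ by the weight
$$\rho_{\delta}(x_{1})=\langle x_{1}/\delta\rangle^{-1}.$$
We begin with a bound on the flux through this slab. It is essential that the last term carries the weight.

\begin{lem}\label{lem:trap}
There is a constant $C_{0}$ such that for all $\delta\geq h$ and $w\in L^{2}$,
$$\Re\langle\rho_{\delta}Vw,\rho_{\delta}w\rangle\leq\frac{\pi\delta}{h}\norm{w}\norm{Pw}+C_{0}\frac{h^{2}}{\delta^{2}}\norm{\rho_{\delta}w}^{2}.$$
\end{lem}

\begin{proof}
Let $\phi(x_{1})=\delta\arctan(x_{1}/\delta)$, so that $\phi'=\rho_{\delta}^{2}$ and $|\phi|\leq\pi\delta/2$. Since $|\langle[P,\phi]w,w\rangle|\leq\pi\delta\norm{w}\norm{Pw}$, it suffices to show that
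\begin{equation}\label{remainder}
|\langle Rw,w\rangle|\lesssim\frac{h^{2}}{\delta^{2}}\norm{\rho_{\delta}w}^{2},\qquad R=\frac{i}{h}[P,\phi]-\frac{1}{2}(\phi'V+V\phi').
\end{equation}
Regard $P$ as an integral operator in the first variable. Its kernel
$$K(s,t)=\frac{1}{2\pi h}\int e^{\frac{i}{h}(s-t)\xi_{1}}\,p^{w}\Big(\frac{s+t}{2},x',\xi_{1},hD_{x'}\Big)d\xi_{1}$$
takes values in the bounded operators on $L^{2}(\R^{n-1})$. With $\tau=(s-t)/h$, integration by parts in $\xi_{1}$ gives $\norm{K(s,t)}\lesssim h^{-1}\langle\tau\rangle^{-7}$. The kernel of $V$ is $\frac{i}{h}(t-s)K(s,t)$, so that of $R$ is
$$R(s,t)=\frac{i}{h}\Big(\phi(t)-\phi(s)-(t-s)\frac{\phi'(s)+\phi'(t)}{2}\Big)K(s,t).$$
The bracket is the error in the trapezoid rule for $\int_{s}^{t}\phi'$. It equals $-\frac{1}{12}(t-s)^{3}\phi'''(z)$ for some $z$ between $s$ and $t$. Since $\delta\geq h$, Peetre's inequality gives
$$|\phi'''(z)|\lesssim\delta^{-2}\rho_{\delta}(z)^{2}\lesssim\delta^{-2}\langle\tau\rangle^{2}\rho_{\delta}(s)\rho_{\delta}(t).$$
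Therefore
$$\norm{R(s,t)}\lesssim\frac{h^{2}}{\delta^{2}}\,h^{-1}\langle\tau\rangle^{-2}\rho_{\delta}(s)\rho_{\delta}(t).$$
Young's inequality, applied to the function $s\mapsto\rho_{\delta}(s)\norm{w(s,\cdot)}_{L^{2}(\R^{n-1})}$, now gives \eqref{remainder}.
\end{proof}

If $w$ lies in the spectral subspace $V\geq\lambda$, we would like to bound the flux below by $\lambda\norm{\rho_{\delta}w}^{2}$. We cannot do so directly, because $\rho_{\delta}$ does not preserve that subspace. However the flux is, up to a factor, the rate at which $\norm{\rho_{\delta}w}^{2}$ decreases under the semigroup generated by $-V$, so we can recover the mass by integration. This is the classical device for solving Lyapunov's equation $VX+XV=Y$.

\begin{prop}\label{prop:slab}
Let $\chi\in C_{c}^{\infty}(\R)$ be supported in $[1,4]$, and set $\chi_{\sigma}(r)=e^{-\sigma(r-3/4)}\chi(r)$. For $0<\lambda\leq1$ and $f\in L^{2}$,
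$$\norm{\rho_{h}\chi(V/\lambda)f}^{2}\lesssim\lambda^{-3/2}\sup_{\sigma\geq0}\norm{\chi_{\sigma}(V/\lambda)f}\norm{P\chi_{\sigma}(V/\lambda)f}.$$
\end{prop}

\begin{proof}
Take $\delta=C_{1}h\lambda^{-1/2}$ with $C_{1}=\max(1,\sqrt{2C_{0}})$, so that $\delta\geq h$. Put
$$w(\sigma)=e^{-\sigma V/\lambda}\chi(V/\lambda)f=e^{-3\sigma/4}\chi_{\sigma}(V/\lambda)f,\qquad y(\sigma)=\norm{\rho_{\delta}w(\sigma)}^{2}.$$
By Lemma \ref{lem:trap} and the choice of $\delta$,
$$-y'=\frac{2}{\lambda}\Re\langle\rho_{\delta}Vw,\rho_{\delta}w\rangle\leq2\pi C_{1}\lambda^{-3/2}\norm{w}\norm{Pw}+y.$$
The support condition on $\chi$ gives $y(\sigma)\lesssim e^{-2\sigma}\norm{f}^{2}$, so $e^{\sigma}y(\sigma)\to0$ as $\sigma\to\infty$. Hence
$$y(0)=-\int_{0}^{\infty}(e^{\sigma}y)'\,d\sigma\lesssim\lambda^{-3/2}\int_{0}^{\infty}e^{-\sigma/2}\norm{\chi_{\sigma}(V/\lambda)f}\norm{P\chi_{\sigma}(V/\lambda)f}\,d\sigma.$$
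As $\rho_{h}\leq\rho_{\delta}$, the result follows.
\end{proof}

We can now sum over all velocities.

\begin{thm}\label{thm:weighted}
If $u$ satisfies \eqref{quasi} then $\norm{\rho_{h}Vu}\lesssim h^{1/2}$.
\end{thm}

\begin{proof}
After multiplying $p$ by a constant we may assume $\norm{V}\leq1$. Let $\chi(r)=r(\psi(r/2)-\psi(r))$ for $r>0$ and $\chi(r)=0$ otherwise. This function is smooth and supported in $[1,4]$. With $\lambda$ running over the numbers $2^{k}h^{1/2}<1$, $k=0,1,2,\dots$, we have the telescoping identity
\begin{equation}\label{dyadic}
V=V\psi(V/h^{1/2})+\sum_{\lambda}\lambda\big(\chi(V/\lambda)-\chi(-V/\lambda)\big).
\end{equation}
The first term has operator norm at most $2h^{1/2}$.

For each $\lambda$ write $u=u_{1}+u_{2}$ as in Corollary \ref{cor:split}, and apply Proposition \ref{prop:slab} to $f=u_{1}$ and $f=u_{2}$. Since $r-3/4\geq1/4$ on $[1,4]$, the functions $\chi_{\sigma}$, $\sigma\geq0$, form a bounded subset of $C_{c}^{\infty}(\R)$. Corollary \ref{cor:split} therefore holds uniformly for them, and
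$$\lambda\norm{\rho_{h}\chi(V/\lambda)u}\lesssim\lambda\big(\lambda^{-3/2}\cdot h\lambda^{-1/2}\epsilon_{\lambda}\big)^{1/2}=h^{1/2}\epsilon_{\lambda}^{1/2}.$$
Replacing $p$ by $-p$ gives the same bound for $\chi(-V/\lambda)$. Finally $\epsilon_{\lambda}^{1/2}\leq\lambda^{1/20}+2^{-k/2}$, so $\sum_{\lambda}\epsilon_{\lambda}^{1/2}\lesssim1$ and the theorem follows from \eqref{dyadic}.
\end{proof}

It remains to take the trace and return to the manifold.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $B=b^{w}$ with $b$ in a bounded subset of $C_{c}^{\infty}(\R^{2n})$. If $\zeta\in C_{c}^{\infty}(\R)$ equals $1$ on a large enough interval, then $B-\zeta(hD_{x_{1}})B$ is $O(h^{\infty})$ from $L^{2}$ to the Schwartz space. Moreover
$$(\zeta(hD_{x_{1}})v)(0,x')=h^{-1}\int\kappa(t/h)v(t,x')\,dt$$
for a fixed Schwartz function $\kappa$. The Cauchy-Schwarz inequality in $t$ gives
\begin{equation}\label{trace}
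\norm{Bf}_{L^{2}(\{x_{1}=0\})}\lesssim h^{-1/2}\norm{\rho_{h}Bf}+O(h^{\infty})\norm{f}.
\end{equation}

Now let $p$ and $u$ be as in Theorem \ref{mainthm}. Cover $H$ by finitely many compact pieces $H_{0}$, each lying in a Fermi coordinate patch $U$. In such a patch $H=\{x_{1}=0\}$, and $\nu(x,\xi)=\partial_{\xi_{1}}p(x,\xi)$ when $x_{1}=0$. With $\chi_{0}$ as in Definition \ref{def:quasi}, choose real cut offs $\theta,\tilde{\theta}\in C_{c}^{\infty}(T^{\star}U)$ and $\beta\in C_{c}^{\infty}(U)$ such that $\theta=1$ near the part of $\operatorname{supp}\chi_{0}$ lying over $H_{0}$, and $\tilde{\theta}=\beta=1$ near $\operatorname{supp}\theta$. On $\R^{n}$ define
$$\tilde{u}=\beta\theta^{w}\beta u,\qquad P=(\tilde{\theta}p)^{w},\qquad V=\frac{i}{h}[P,x_{1}].$$
The ordinary symbol calculus \cite[Chapters 4 and 14]{Z} gives $P\tilde{u}=\beta\theta^{w}\beta\,p(x,hD)u+O_{L^{2}}(h)$. So $\tilde{u}$ satisfies \eqref{quasi}.

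Since $u$ is semiclassically localised, $\nu(x,hD)(u-\tilde{u})=O(h^{\infty})$ uniformly near $H_{0}$. The principal symbol of $(\nu(x,hD)-V)\beta\theta^{w}$ is $(\nu-\partial_{\xi_{1}}p)\theta$, which is a smooth multiple of $x_{1}$. Thus, uniformly near $H_{0}$,
$$\nu(x,hD)u=V\tilde{u}+x_{1}B_{0}\beta u+hB_{1}\beta u+O(h^{\infty}),$$
where $B_{0}$ and $B_{1}$ are operators of the kind considered in \eqref{trace}. The second term vanishes on $H_{0}$. Applying \eqref{trace} to the first and third terms, and then Theorem \ref{thm:weighted}, we obtain
$$\norm{\nu(x,hD)u}_{L^{2}(H_{0})}\lesssim h^{-1/2}\norm{\rho_{h}V\tilde{u}}+h^{1/2}\lesssim1=\norm{u}_{L^{2}(M)}.$$
Summing over the pieces $H_{0}$ completes the proof.
\end{proof}

\end{document}
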